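\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\St}{\mathcal{V}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Uniqueness and existence of rotational\\ and affine Crofton formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
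\maketitle

\begin{abstract}
To estimate a functional of a particle from one isotropic section through a reference point, local stereology needs a rotational Crofton formula for that functional. We study this inverse problem for arbitrary, not necessarily additive, functionals of convex bodies. We show that a functional has at most one continuous rotation invariant measurement function, and we give an inversion formula for it. This proves the uniqueness conjecture for the invariator and yields a minimum variance property. A continuous rotation invariant functional can be estimated with arbitrarily small bias from $j$-dimensional sections if and only if it satisfies a system of differential equations of order $j+1$. For smooth functionals, the same system characterizes exactly unbiased estimation. We also determine, for every $j$, which Minkowski tensors have a rotational Crofton formula. The uniqueness theorem and the characterization by differential equations are extended to affine sections.
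\end{abstract}

\section{Introduction}

Local stereology \cite{jensen} obtains information about a particle, for instance a biological cell, from a random section through a reference point inside it. Let the reference point be the origin $o$ and the particle a convex body $K\subseteq\R^d$. One observes $K\cap L$, where $L$ is an isotropic random element of the space $\Li_j^d$ of $j$-dimensional linear subspaces. A quantity $\varphi(L,K\cap L)$ read off from the section is an unbiased estimator of
\begin{equation}\label{rot}
\Phi(K)=\int_{\Li_j^d}\varphi(L,K\cap L)\,\di L .
\end{equation}
Such an identity is called a rotational Crofton formula, and $\varphi$ is its measurement function.

The direct problem is to compute $\Phi$ from $\varphi$. It was solved for intrinsic volumes by Jensen and Rataj \cite{jr}, and for Minkowski tensors and other integrals against support measures by Svane and Jensen \cite{sj}, whose paper is our starting point. Applications pose the inverse problem. The functional $\Phi$ is prescribed, and one asks whether a measurement function exists, whether it is unique, and how it can be found.

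These questions have been treated for particular functionals. The invariator principle gives a measurement function for the intrinsic volume $V_k$ when $k\ge d-j+1$, see \cite{aj,gcn}, and Dare and Kiderlen \cite{dk} showed that this range cannot be enlarged. Measurement functions for several families of Minkowski tensors are found in \cite{azj,jk}. Different constructions have repeatedly turned out to give the same measurement function \cite{cruz,dk}. Cruz-Orive \cite{cruz} records as a standing conjecture that the functional supplied by the invariator is unique; see also the discussion in \cite{jk}.

We treat the inverse problem without assuming that $\Phi$ or $\varphi$ is additive, local or homogeneous. Our first result, Theorem \ref{unique}, is an inversion formula for \eqref{rot}. It shows that a continuous rotation invariant measurement function is determined by $\Phi$, and that a merely measurable one is determined almost everywhere on each $\GL(j)$-orbit. This proves the uniqueness conjecture, in all dimensions and for all functionals. Rotation invariance cannot be omitted, since any function of $L$ with mean zero may be added to $\varphi$.

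Our second result, Theorem \ref{range}, describes the range. A continuous rotation invariant functional $\Phi$ is a locally uniform limit of integrals \eqref{rot} if and only if, for all convex bodies $C\subseteq\R^N$ with $o$ in the interior, the function
\[
X\longmapsto \Phi(\{x\in\R^d\mid Xx\in C\})
\]
is annihilated by the $(j+1)\times(j+1)$ minors of the matrix $\partial/\partial X$. If $\Phi$ is smooth under linear deformations, this condition is equivalent to an exact formula \eqref{rot}.

Thirdly, Theorem \ref{tensors} lists the Minkowski tensors that have a rotational Crofton formula. A non-constant tensor $\Phi_k^{r,s}$ has one precisely when $k\ge d-j+1$, or $k=d-j$ and $s=1$. In particular, the surface tensors $\Phi_{d-1}^{r,s}$ of all ranks can be estimated from central planar sections. The invariator would use lines here, and the formulae for line sections in \cite{kkh} yield only the tensors $\Phi_{d-1}^{0,s}$ of even rank. We use a decomposition into plane waves instead.

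The corresponding identity in classical stereology is
\begin{equation}\label{aff}
\Phi(K)=\int_{\mathcal E_j^d}\varphi(E,K\cap E)\,\di E,
\end{equation}
where $\mathcal E_j^d$ is the space of $j$-dimensional affine subspaces. Eriksen and Kiderlen \cite{ek} asked whether the measurement function in the classical Crofton formula is unique, and showed that it is not if only translation invariance is required. We prove that it is unique among all continuous motion invariant functionals. We also characterize the continuous motion invariant functionals that are limits of integrals \eqref{aff}, this time by minors of order $j+2$.

The main idea is to evaluate $\Phi$ on truncated cylinders, which turns \eqref{rot} into an Abel equation in a matrix variable. Equations of this kind are solved by G{\aa}rding--Gindikin fractional integrals, as in the inversion of Radon transforms on Grassmannians by Grinberg and Rubin \cite{gr}. The differential equations are modelled on John's description of the range of the X-ray transform \cite{john} and its later extensions, such as \cite{gk}. Those works concern functions on finite-dimensional manifolds, whereas our unknown is a function on the space of convex bodies.

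Section \ref{notation} collects notation and tools. Central sections are treated in Section \ref{rotsec} and affine sections in Section \ref{affsec}. Four propositions are proved in the Appendix.

\section{Notation and definitions}\label{notation}

Throughout, $1\le j<d$, $p=d-j$ and $q=\lceil p/2\rceil$. The letter $c$ stands for positive constants that depend only on dimensions and indices and may change from line to line.

\subsection{Grassmann manifolds and measurement functions}

Let $\St$ be the Stiefel manifold of $d\times j$ matrices with orthonormal columns. The invariant measures on $\St$, on $\Or(d)$, on Grassmannians and on spheres are normalized to have mass one. Spaces of matrices carry Lebesgue measure. We write $B^m$ for the unit ball of $\R^m$, $\sigma_m$ for its surface area, and $P_L$ for the orthogonal projection onto $L$.

Let $\K^m$ be the set of compact convex subsets of $\R^m$, the empty set included, and let $\K_o^m$ consist of those with $o$ in the interior. Continuity refers to the Hausdorff metric on non-empty sets. On $\K_o^m$, the terms \emph{locally bounded} and \emph{locally uniform} refer to the compact families $\{K\mid \eps B^m\subseteq K\subseteq\varrho B^m\}$.

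For a matrix $X\in\R^{N\times m}$ and a set $C\subseteq\R^N$, we denote the preimage by $X^{-1}C$, whether or not $X$ is invertible. For $R>0$ we put
\[
C_R(X)=X^{-1}C\cap RB^m .
\]
If $U$ has orthonormal columns and $W$ is arbitrary, then
\begin{equation}\label{rules}
U^{-1}C_R(X)=C_R(XU),\qquad C_R(WX)=(W^{-1}C)_R(X).
\end{equation}
For $C\in\K_o^N$, the body $C_R(X)\in\K_o^m$ has the gauge function $\max\{\|Xx\|_C,|x|/R\}$. It therefore depends continuously on $(C,X)$, also at singular matrices.

A \emph{measurement function} is a locally bounded Borel function $\varphi(L,M)$, where $L\in\Li_j^d$ and $M\subseteq L$ is a convex body with $o$ in its relative interior. The integral in \eqref{rot} is denoted by $\Ro\varphi(K)$. We call $\varphi$ \emph{invariant} if $\varphi(\vartheta L,\vartheta M)=\varphi(L,M)$ for all $\vartheta\in\Or(d)$. Since $j<d$, invariance under proper rotations would amount to the same. An invariant $\varphi$ is identified with an $\Or(j)$-invariant function on $\K_o^j$, and then
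\[
\Ro\varphi(K)=\int_{\St}\varphi(U^{-1}K)\,\di U .
\]

\subsection{Support measures and Minkowski tensors}

Let $\Lambda_k(K;\cdot)$, $0\le k\le d-1$, be the support measures of $K$, see \cite[Chapter 4]{schneider}. For $f\in C^\infty(\R^d\times S^{d-1})$, the functional $\Psi_k^f(K)=\int f\,\di\Lambda_k(K;\cdot)$ is continuous. Let $e_m$ be the $m$th elementary symmetric function of the eigenvalues. If $K$ is smooth and has positive definite second fundamental form $\II$, then
\begin{equation}\label{psi}
\Psi_k^f(K)=c\int_{\partial K}f(x,n)\,e_{d-1-k}(\II)\,\Ha^{d-1}(\di x)
=c\int_{S^{d-1}}f(x,n)\,e_k(\II^{-1})\,\di n ,
\end{equation}
where $n$ is the outer unit normal at $x$. If $\partial K$ moves smoothly with normal velocity $\eta$, then $\Psi_k^f(K)$ changes at the rate
\begin{equation}\label{variation}
\int_{\partial K}\eta\;\Theta_k^f(x,n,\II)\,\Ha^{d-1}(\di x).
\end{equation}
Here $\Theta_k^f(x,n,\II)$ is a linear combination of the minors of $\II$, of orders $0,\dots,d-1$, with coefficients that are smooth in $(x,n)$. This is the first variation formula for smooth valuations \cite[Section 2]{bf}, which expresses the density as the restriction of a fixed differential form to the normal bundle.

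The Minkowski tensors are
\[
\Phi_k^{r,s}(K)=\frac{\sigma_{d-k}}{r!\,s!\,\sigma_{d-k+s}}\int x^rn^s\,\Lambda_k(K;\di(x,n)),\qquad
\Phi_d^{r,0}(K)=\frac1{r!}\int_Kx^r\,\di x,
\]
for $0\le k\le d-1$ and $r,s\ge0$. All other symbols $\Phi_k^{r,s}$ are zero. The tensors $\Phi_0^{0,s}$ and $\Phi_k^{0,1}$ do not depend on $K$. With $Q$ the metric tensor, McMullen's relations \cite{mcmullen} state that, for $r\ge1$,
\begin{equation}\label{mcm}
2\pi\sum_{l\ge1}l\,\Phi_{k+l-1}^{r+1-l,l}=Q\sum_{l\ge2}\Phi_{k+l-1}^{r+1-l,l-2}.
\end{equation}

\subsection{John equations}\label{johnsec}

A locally integrable function $v$ on an open set of matrices satisfies the \emph{John equations of order $l$} if it is annihilated, in the sense of distributions, by every $l\times l$ minor of the matrix $(\partial/\partial X_{ab})$. By the Cauchy--Binet formula, this property is unaffected by multiplying $X$ on either side by invertible matrices. It is preserved by integration over a parameter and by local $L^1$ convergence. Two further facts will be used.
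\begin{itemize}
\item[(a)] If $v(X)$ depends only on $XP$, where $P$ is a fixed matrix of rank $l-1$, then $v$ satisfies the John equations of order $l$. Indeed, after a change of basis, $v$ depends only on $l-1$ columns, while each term of a minor differentiates in $l$ different columns.
\item[(b)] If $v(X,y)$ is continuous and is annihilated by an operator with constant coefficients in $X$, then so is $v(\cdot,y_0)$ for each $y_0$. To see this, use product test functions whose second factor tends to the Dirac measure at $y_0$.
\end{itemize}

\subsection{A matrix Abel transform}

Let $\Sym_j$ be the space of symmetric $j\times j$ matrices, and let $\partial_S$ be the gradient with respect to the inner product $\tr(SS')$. Put $\Omega=\det(-\partial_S)$, so that $\Omega e^{-\tr(\Xi S)}=\det\Xi\;e^{-\tr(\Xi S)}$. For $\beta\in C_c^{jq}(\Sym_j)$ and $X\in\R^{j\times d}$, define
\[
\omega_\beta(X)=\begin{cases}
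\pi^{-jq}\,(\Omega^q\beta)(XX^\top), & p\text{ even},\\[2pt]
\pi^{-jq}\int_{\R^j}(\Omega^q\beta)(XX^\top+zz^\top)\,\di z, & p\text{ odd}.
\end{cases}
\]
This function is continuous, has compact support, and is invariant under right multiplication by $\Or(d)$. The following is a weak form of the G{\aa}rding--Gindikin inversion formula, cf.\ \cite{gr}. A proof is included in the Appendix.

\begin{prop}\label{abel}
For every locally bounded Borel function $f$ on $\R^{j\times j}$,
\[
\int_{\R^{j\times d}}\int_{\St}f(XU)\,\di U\;\omega_\beta(X)\,\di X=\int_{\R^{j\times j}}f(Y)\,\beta(YY^\top)\,\di Y .
\]
In particular, suppose that $f$ is right $\Or(j)$-invariant and that $\int_\St f(XU)\,\di U=0$ for all $X$. Then $f=0$ almost everywhere.
\end{prop}

We also need polar coordinates for matrices \cite[Theorem 2.1.14]{muirhead}. For $m\ge j$, write $Z\in\R^{m\times j}$ as $Z=WS^{1/2}$, where $W$ has orthonormal columns and $S$ is positive definite. With $\Gamma_j$ the multivariate gamma function,
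\begin{equation}\label{polar}
\di Z=\gamma_m(\det S)^{\frac{m-j-1}2}\,\di S\,\di W,\qquad \gamma_m=\pi^{jm/2}/\Gamma_j(m/2).
\end{equation}

\section{Rotational Crofton formulae}\label{rotsec}

\subsection{Uniqueness and inversion}

For $M\in\K_o^j$ and $X\in\R^{j\times d}$ of rank $j$, the body $M_R(X)$ is a cylinder over a linear image of $M$, truncated by a ball. The values of $\Ro\varphi$ on these bodies determine $\varphi$.

\begin{thm}\label{unique}
Let $\varphi$ be an invariant measurement function and $\Phi=\Ro\varphi$. For all $M\in\K_o^j$, $R>0$ and $\beta\in C_c^{jq}(\Sym_j)$,
\begin{equation}\label{inversion}
\int_{\R^{j\times j}}\varphi(M_R(Y))\,\beta(YY^\top)\,\di Y=\int_{\R^{j\times d}}\Phi(M_R(X))\,\omega_\beta(X)\,\di X .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $\Phi=0$, then for every $M\in\K_o^j$ we have $\varphi(AM)=0$ for almost all $A\in\GL(j)$.
\item[(ii)] If $\varphi$ is continuous and $\Phi$ vanishes on the bodies contained in $RB^d$, then $\varphi$ vanishes on the bodies contained in $RB^j$.
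\end{itemize}
In particular, a functional on $\K_o^d$ has at most one continuous invariant measurement function.
\end{thm}

\begin{proof}
The function $f(Y)=\varphi(M_R(Y))$ is Borel, locally bounded and right $\Or(j)$-invariant. By \eqref{rules},
\[
\Phi(M_R(X))=\int_\St f(XU)\,\di U ,
\]
so \eqref{inversion} follows from Proposition \ref{abel}. If $\Phi$ vanishes on the bodies in $RB^d$, the same proposition gives $f=0$ almost everywhere. For invertible $Y$ and large $R$ we have $M_R(Y)=Y^{-1}M$, so (i) follows by letting $R$ run through the integers. Under the assumptions of (ii), $f$ is continuous. Hence $\varphi(M)=f(I)=0$ for $M\subseteq RB^j$.
\end{proof}

\begin{rem}
The proof uses only the sets $M_R(X)$. Therefore \eqref{inversion} and (i) hold equally for $\K^d$, with the origin in any position, and for the class of all compact sets, provided that $\varphi$ is Borel and bounded on the subsets of each ball. One obtains $\varphi(M)=0$ whenever $A\mapsto\varphi(AM)$ is continuous.

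Statements (i) and (ii) also hold for $\Or(d)$-covariant measurement functions whose values are symmetric tensors on $L$. For $\zeta\in\R^j$, one evaluates the tensor $\Phi(M_R(X))$ at $X^\top\zeta$ and takes $f(Y)=\varphi(M_R(Y))(Y^\top\zeta)$.
\end{rem}

\begin{ex}
If $p$ is even, then \eqref{inversion} and \eqref{polar} give, as distributions in $S>0$,
\[
\varphi(S^{-1/2}M\cap RB^j)=\frac{\Gamma_j(j/2)}{\Gamma_j(d/2)}(\det S)^{\frac12}\det(\partial_S)^{\frac p2}\Big[(\det S)^{\frac{p-1}2}\,\Phi\big((S^{-1/2}M\times\R^p)\cap RB^d\big)\Big].
\]
For $d=3$, $j=1$, continuous $\varphi$ and large $R$, this reads
\[
\varphi(M)=\frac{\di}{\di t}\Big|_{t=1}\,t\,\Phi\big((t^{-1}M\times\R^2)\cap RB^3\big).
\]
Taking $\Phi=V_3$ and $M=[-a,a']$, we get $\frac{2\pi}3(a^3+a'^3)$, which is the nucleator.
\end{ex}

Uniqueness is what is needed to turn the Rao--Blackwell argument, whose use in stereology is discussed in \cite{bc}, into an optimality statement.

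\begin{cor}\label{optimal}
Let $\Phi$ be $\Or(d)$-invariant, and suppose that it has a continuous measurement function. Then it has exactly one continuous invariant measurement function $\varphi$. For every continuous $\psi$ with $\Ro\psi=\Phi$, every convex $\ell:\R\to\R$ and every $K\in\K_o^d$,
\[
\int_{\Li_j^d}\ell\big(\varphi(L,K\cap L)\big)\,\di L\le\int_{\Or(d)}\int_{\Li_j^d}\ell\big(\psi(L,\vartheta K\cap L)\big)\,\di L\,\di\vartheta .
\]
\end{cor}

\begin{proof}
The average $\int\psi(\vartheta L,\vartheta M)\,\di\vartheta$ is a continuous invariant measurement function for $\Phi$. By Theorem \ref{unique} it does not depend on $\psi$. Now apply Jensen's inequality.
\end{proof}

Thus $\varphi$ has the smallest variance among all continuous unbiased estimators, for every particle with isotropic random orientation. For $\Phi=V_k$ and $k\ge d-j+1$, the function $\varphi$ must be the invariator functional of \cite{aj,gcn},
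\[
\varphi(M)=c\int_{\mathcal E_{j-1}^j}V_{k+j-1-d}(M\cap E)\operatorname{dist}(o,E)^{d-j}\,\di E .
\]

\subsection{Existence for invariant functionals}

Let $\mathcal N$ be the set of functions $\nu\in C_c^{jq}(\GL(d))$ that are invariant under left and right multiplication by $\Or(d)$. For continuous $\Phi$ on $\K_o^d$, put
\[
\Phi_\nu(K)=\int_{\GL(d)}\Phi(X^{-1}K)\,\nu(X)\,\di X .
\]
We call $\Phi$ \emph{smooth} if $\Phi(X^{-1}K)$ has derivatives of all orders in $X\in\GL(d)$, jointly continuous in $(X,K)$.

\begin{thm}\label{range}
Let $\Phi:\K_o^d\to\R$ be continuous and $\Or(d)$-invariant. The following are equivalent.
\begin{itemize}
\item[(i)] For all $N\ge d$ and $C\in\K_o^N$, the function $X\mapsto\Phi(X^{-1}C)$ on the $N\times d$ matrices of rank $d$ satisfies the John equations of order $j+1$.
\item[(ii)] $\Phi$ is a locally uniform limit of functionals $\Ro\psi$, where the $\psi$ are measurement functions.
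\item[(iii)] For every $\nu\in\mathcal N$, the functional $\Phi_\nu$ has a continuous invariant measurement function.
\end{itemize}
If $\Phi$ is smooth, these are also equivalent to:
\begin{itemize}
\item[(iv)] $\Phi$ has a continuous invariant measurement function.
\end{itemize}
\end{thm}

The proof rests on a mean value formula. It expresses a weighted average of a solution of the John equations by the values of the solution on matrices of rank at most $j$.

\begin{prop}\label{mean}
For every $\nu\in\mathcal N$ there is a $\beta\in C_c^{jq}(\Sym_j)$ such that
\begin{equation}\label{meanform}
\int_{\R^{d\times d}}v(X)\,\nu(X)\,\di X=\int_\St\int_{\R^{j\times d}}v(WX)\,\omega_\beta(X)\,\di X\,\di W
\end{equation}
for all continuous $v$ on $\R^{d\times d}$ that satisfy the John equations of order $j+1$.
\end{prop}

Proposition \ref{mean} is proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{range}]
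(ii)$\Rightarrow$(i). The section $X^{-1}C\cap L$ depends only on $XP_L$. By Section \ref{johnsec}(a), the function $X\mapsto\psi(L,X^{-1}C\cap L)$ satisfies the John equations of order $j+1$. Integrate over $L$ and pass to the limit.

(i)$\Rightarrow$(iii). Fix $R>0$ and $K\in\K_o^d$, and apply (i) with $C=K\times RB^d$. Use only minors from the upper $d\times d$ block of the matrix variable, and set the lower block equal to $I$. This is allowed by Section \ref{johnsec}(b). It follows that the continuous function $v(X)=\Phi(K_R(X))$ satisfies the John equations of order $j+1$ on all of $\R^{d\times d}$. Proposition \ref{mean} and \eqref{rules} give
\begin{equation}\label{construct}
\int\Phi(K_R(X))\,\nu(X)\,\di X=\int_\St\varphi_R(W^{-1}K)\,\di W,
\end{equation}
where
\[
\varphi_R(M)=\int_{\R^{j\times d}}\Phi(M_R(X))\,\omega_\beta(X)\,\di X .
\]
The function $\varphi_R$ is continuous on $\K_o^j$. Replacing it by its average over $\Or(j)$ does not affect \eqref{construct}, so we may assume that it is invariant.

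Choose $\eps>0$ such that $\|X^{-1}\|\le1/\eps$ on the support of $\nu$. For $K\subseteq\eps RB^d$, equation \eqref{construct} says that $\Phi_\nu(K)=\Ro\varphi_R(K)$. By Theorem \ref{unique}(ii), the functions $\varphi_R$ and $\varphi_{R'}$ agree on the bodies in $\eps RB^j$ whenever $R'>R$. They therefore define a continuous invariant $\varphi$ on $\K_o^j$ with $\Ro\varphi=\Phi_\nu$.

(iii)$\Rightarrow$(ii). Take $\nu\ge0$ with integral one, and let its support shrink to $\Or(d)$. Since $\Phi$ is continuous and invariant, $\Phi_\nu\to\Phi$ locally uniformly.

Clearly (iv) implies (ii). Finally, let $\Phi$ be smooth and satisfy (i). The function $w_K(g)=\Phi(g^{-1}K)$ lives on the symmetric space $\GL(d)/\Or(d)$. Let $\Delta$ be the Laplace operator of an invariant metric on this space, and let $\delta$ be the Dirac measure at the base point. By elliptic regularity, for large $m$ a local solution of $\Delta^mG=\delta$ is of class $C^{jq}$, and it is smooth away from the base point. Cutting it off and averaging over $\Or(d)$, we obtain compactly supported $\Or(d)$-invariant functions $G_1\in C^{jq}$ and $G_2\in C^\infty$ with
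\[
\Delta^mG_1+G_2=\delta .
\]
Put $\Phi'(K)=(\Delta^mw_K)(I)$. This functional is continuous and invariant, and $(\Delta^mw_K)(g)=\Phi'(g^{-1}K)$. It is a locally uniform limit of difference quotients, that is, of linear combinations of the functionals $K\mapsto\Phi(g^{-1}K)$. Each of these satisfies (i), because $g^{-1}X^{-1}C=(Xg)^{-1}C$. Hence $\Phi'$ satisfies (i). Pairing the last display with $w_K$ gives
\[
\Phi=\Phi'_{\nu_1}+\Phi_{\nu_2},\qquad\text{where }\ \nu_i(X)=c\,|\det X|^{-d}G_i(X)\in\mathcal N .
\]
Applying (iii) to both terms proves (iv).
\end{proof}

\begin{ex}\label{powers}
Let $\Phi=V_d^\alpha$ with $\alpha\in\R$. For $N=d$ we have $\Phi(X^{-1}C)=|\det X|^{-\alpha}\Phi(C)$. By Cayley's identity \cite{css}, the minors of order $j+1$ annihilate this function only if $\alpha(\alpha-1)\cdots(\alpha-j)=0$. For $\alpha=1,\dots,j$, the Blaschke--Petkantschin formula \cite[Section 7.2]{sw} provides a measurement function. No other non-constant power of the volume can be estimated with arbitrarily small bias. This applies, for instance, to the radius of the ball with the same volume as $K$.
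\end{ex}

\begin{rem}
The implication (ii)$\Rightarrow$(i) does not use invariance. We do not know whether its converse holds for all continuous functionals without invariance. For the Minkowski tensors, whose coordinates are not invariant, we settle the existence question by a separate argument.
\end{rem}

\subsection{Rotational Crofton formulae for Minkowski tensors}

In this subsection, measurement functions take values in the symmetric tensors on $\R^d$. No covariance is required of them.

\begin{thm}\label{tensors}
Let $0\le k\le d-1$ and $r,s\ge0$, and exclude the constant tensors $\Phi_0^{0,s}$ and $\Phi_k^{0,1}$. Suppose that
\begin{equation}\label{list}
k\ge d-j+1,\qquad\text{or}\qquad k=d-j\ \text{ and }\ s=1 .
\end{equation}
Then $\Phi_k^{r,s}=\Ro\varphi$ on $\K_o^d$ for a continuous measurement function $\varphi$. If \eqref{list} fails, then $\Phi_k^{r,s}$ is not even a locally uniform limit of functionals $\Ro\psi$.
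\end{thm}

Averaging over $\Or(d)$ makes $\varphi$ covariant. As mentioned in the introduction, formulae for some of these tensors were known \cite{azj,jk}, and the case $r=s=0$ is contained in \cite{aj,gcn,dk}. We deduce the theorem from two propositions, which are proved in the Appendix.

\begin{prop}\label{exist}
Let $f\in C^\infty(\R^d\times S^{d-1})$ and $d-j+1\le k\le d-1$. Then $\Psi_k^f$ has a continuous measurement function on $\K_o^d$, given for smooth sections by \eqref{explicit} below.
\end{prop}

\begin{prop}\label{obstruct}
Let $f\in C^\infty(\R^d\times S^{d-1})$ and $0\le k\le d-1$. Suppose that $\Psi_k^f$ is a locally uniform limit of functionals $\Ro\psi$. Then, whenever $\langle x,n\rangle>0$, the polynomial $\Theta_k^f(x,n,\cdot)$ in \eqref{variation} has degree at most $j-1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{tensors}]
For $k\ge d-j+1$, apply Proposition \ref{exist} to each coordinate. The volume tensors have the measurement function $c\int_Mx^r|x|^{d-j}\,\di x$, by polar coordinates. For $k=d-j$ and $s=1$, relation \eqref{mcm} writes $\Phi_k^{r,1}$ as a linear combination of tensors $\Phi_{k'}^{r',s'}$ and $Q\Phi_{k'}^{r',s'}$ with $k'>k$. These have just been treated.

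Conversely, suppose that $\Phi_k^{r,s}$ is a locally uniform limit of functionals $\Ro\psi$. Evaluating at a unit vector $\zeta$, we see that the same holds for $\Psi_k^f$ with
\[
f(x,n)=\tau^rt^s,\qquad \tau=\langle x,\zeta\rangle,\quad t=\langle n,\zeta\rangle .
\]
Fix $(x,n)$ with $\langle x,n\rangle>0$. By Proposition \ref{obstruct}, the polynomial
\[
P(\varrho)=\varrho^{d-1}\,\Theta_k^f(x,n,\varrho^{-1}I)
\]
is divisible by $\varrho^{d-j}$.

We compute $P$ by varying a ball of radius $\varrho$. Below, $\nabla$, $\operatorname{div}$ and $\Delta$ are the operators on the unit sphere. Let the support function change at the rate $\eta$, which is then the normal velocity. The boundary point with normal $n$ changes at the rate $\eta n+\nabla\eta$, and $e_k(\II^{-1})$ changes at the rate $\binom{d-1}kk\varrho^{k-1}\big(\eta+\frac{\Delta\eta}{d-1}\big)$. Differentiating the second integral in \eqref{psi} and integrating by parts, we find
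\[
cP(\varrho)=\frac{k\varrho^{k-1}}{d-1}(\Delta+d-1)(\tau^rt^s)+r\varrho^k\big(\tau^{r-1}t^{s+1}-\operatorname{div}(\tau^{r-1}t^s\nabla t)\big).
\]
On the ball, $\nabla\tau=\varrho\nabla t$. Moreover, $|\nabla t|^2=1-t^2$ and $\Delta t=-(d-1)t$. Hence, for fixed $(\tau,t)$, the lowest term of $cP(\varrho)$ is
\begin{align*}
&\varrho^{k-1}\,\tfrac{k(s-1)}{d-1}\,\tau^r\big(st^{s-2}-(s+d-1)t^s\big), && k\ge1,\ s\ne1,\\
&\varrho^k\,r\tau^{r-1}\Big(\tfrac{2k}{d-1}-1+(d+1)\big(1-\tfrac k{d-1}\big)t^2\Big), && k\ge1,\ s=1,\ r\ge1,\\
&r\tau^{r-1}\big((d+s)t^{s+1}-st^{s-1}\big), && k=0,\ r\ge1 .
\end{align*}
Each coefficient is a non-zero polynomial in $(\tau,t)$, so it is non-zero for some $(x,n)$ with $\langle x,n\rangle>0$. Divisibility by $\varrho^{d-j}$ thus forces $k-1\ge d-j$ in the first case and $k\ge d-j$ in the second, and it is impossible in the third. This is \eqref{list}.
\end{proof}

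\begin{ex}
Let $d=3$ and $j=2$. The non-constant Minkowski tensors that can be estimated from a plane through the reference point are the volume tensors, all the tensors $\Phi_2^{r,s}$, and the tensors $\Phi_1^{r,1}$. For $j=1$, only the volume tensors and the tensors $\Phi_2^{r,1}$ remain.
\end{ex}

\section{Affine Crofton formulae}\label{affsec}

\subsection{Uniqueness}

An \emph{affine measurement function} is a Borel function $\varphi(E,M)$, where $E\in\mathcal E_j^d$ and $M\subseteq E$ is compact and convex. We require that $\varphi(E,\emptyset)=0$ and that $\varphi$ is bounded when $M$ ranges over the subsets of a fixed ball. The integral in \eqref{aff} is denoted by $\Af\varphi(K)$. If $\varphi$ is invariant under the isometries of $\R^d$, we call it \emph{invariant} and identify it with an isometry invariant function on $\K^j$. Then
\[
\Af\varphi(K)=\int_\St\int_{(U\R^j)^\perp}\varphi\big(U^{-1}(K-y)\big)\,\di y\,\di U .
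\]
We reduce the affine problem to the central one by integrating over translations. For a functional $\Phi$ on $\K^d$, a set $C\in\K^m$ and $X\in\R^{m\times d}$, put
\[
\Phi^R(C;X)=\frac1{V_d(RB^d)}\int_{\R^m}\Phi\big((C-b)_R(X)\big)\,\di b .
\]

\begin{thm}\label{affunique}
Let $\varphi$ be an invariant affine measurement function with $\Af\varphi=0$ on $\K^d$. Then for every $M\in\K^j$ we have $\varphi(AM)=0$ for almost all $A\in\GL(j)$. If $\varphi$ is continuous, then $\varphi=0$.
\end{thm}

\begin{proof}
Let $\Phi=\Af\varphi$ and $X\in\R^{j\times d}$. For $|y|<R$, put $R_y=(R^2-|y|^2)^{1/2}$. If $y\perp U\R^j$, the section of $(M-b)_R(X)$ with $U\R^j+y$ is congruent to $(M-b-Xy)_{R_y}(XU)$. Integration over $b$ removes the shift $Xy$. Hence
\[
0=\Phi^R(M;X)=\int_\St f_R(XU)\,\di U,
\]
where
\[
f_R(Y)=\frac1{V_d(RB^d)}\int_{RB^p}\int_{\R^j}\varphi\big((M-b)_{R_y}(Y)\big)\,\di b\,\di y .
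\]
The function $f_R$ is Borel, locally bounded and right $\Or(j)$-invariant. By Proposition \ref{abel}, it vanishes almost everywhere.

Let $Y$ be invertible with $Y^{-1}M\subseteq\varrho B^j$, and substitute $b=Yz$. The integrand becomes $\varphi((Y^{-1}M-z)\cap R_yB^j)$. It equals $\varphi(Y^{-1}M)$ if $|(z,y)|\le R-\varrho$, and it vanishes if $|(z,y)|>R+\varrho$. In between it is bounded independently of $R$, by translation invariance. Therefore $f_R(Y)\to|\det Y|\,\varphi(Y^{-1}M)$ as $R\to\infty$. Letting $R$ run through the integers proves the theorem.
\end{proof}

In particular, for $k\ge d-j$, the multiple of $V_{k+j-d}$ that appears in the classical Crofton formula is the only continuous invariant measurement function for $V_k$. For valuations this follows from Hadwiger's theorem, but here no additivity is assumed.

\subsection{Existence for invariant functionals}

\begin{thm}\label{affrange}
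Let $\Phi:\K^d\to\R$ be continuous and isometry invariant, with $\Phi(\emptyset)=0$. The following are equivalent.
\begin{itemize}
\item[(i)] For all $N\ge d$ and all $C\in\K^N$ with interior points, the function $(X,b)\mapsto\Phi(X^{-1}(C-b))$ satisfies the John equations of order $j+2$ on the set of $N\times(d+1)$ matrices $(X,b)$ with $\operatorname{rank}X=d$.
\item[(ii)] For all $\eps,\varrho>0$ there is an affine measurement function $\varphi$ such that $|\Phi(K)-\Af\varphi(K)|\le\eps$ for all convex bodies $K\subseteq\varrho B^d$ with interior points.
\end{itemize}
In (ii), $\varphi$ can be chosen invariant.
\end{thm}

\begin{proof}
Assume (ii). The section of $X^{-1}(C-b)$ with $U\R^j+y$ depends only on
\[
(XU,\,Xy+b)=(X,b)\begin{pmatrix}U&y\\0&1\end{pmatrix},
\]
and the last matrix has rank $j+1$. By Section \ref{johnsec}(a), every $\Af\varphi$ satisfies (i). For almost all $(X,b)$, the set $X^{-1}(C-b)$ is empty or has interior points, and locally in $(X,b)$ it stays in a fixed ball. Thus (i) passes to the limit $\Phi$.

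Assume (i), and let $K$ have interior points. We first show that $v(X)=\Phi^R(K;X)$ is continuous and satisfies the John equations of order $j+1$ on $\R^{d\times d}$. Put $K'=K\times[0,1]\subseteq\R^{d+1}$ and apply (i) to $C=K'\times RB^d$. For invertible $X''$, this gives the John equations of order $j+2$ for
\[
w(X',b',X'',b'')=\Phi\big(\{x\mid X'x+b'\in K',\ X''x+b''\in RB^d\}\big).
\]
The function $w$ is locally bounded and has compact support in $b'$, locally uniformly in the other variables. It is continuous except possibly when $b'$ lies on the boundary of the convex body $K'-X'(X'')^{-1}(RB^d-b'')$. By dominated convergence, $\bar w=\int w\,\di b'$ is continuous.

Let $D$ be a minor of order $j+1$ of $\partial/\partial X'$ whose rows form a set $I\subseteq\{1,\dots,d\}$. Adjoin the row $d+1$ and the column $\partial/\partial b'$, and expand the resulting minor along that column. We get
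\[
\frac{\partial}{\partial b'_{d+1}}Dw+\sum_{i\in I}\frac{\partial}{\partial b_i'}D_iw=0,
\]
where the $D_i$ are operators in $X'$ alone. Multiplication by $b'_{d+1}$ and integration over $b'$ give $D\bar w=0$. By Section \ref{johnsec}(b), we may now put $X''=I$ and $b''=0$, and set the last row of $X'$ equal to zero. Then $\bar w$ becomes $V_d(RB^d)\,v$, which proves the claim.

Let $\nu\in\mathcal N$ and apply Proposition \ref{mean} to $v$. Decomposing $b=Wz+y$ with $y\perp W\R^j$ and using \eqref{rules}, we have
\[
v(WX)=\int_{(W\R^j)^\perp}\Phi^R\big(W^{-1}(K-y);X\big)\,\di y .
\]
It follows that
\begin{equation}\label{affconstruct}
\int\Phi^R(K;X)\,\nu(X)\,\di X=\Af\varphi(K),\qquad\varphi(M)=\int_{\R^{j\times d}}\Phi^R(M;X)\,\omega_\beta(X)\,\di X .
\end{equation}
The function $\varphi$ does not depend on $K$. It is Borel, translation invariant, bounded on the subsets of each ball, and zero at the empty set. After averaging over $\Or(j)$, it is an invariant affine measurement function.

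For invertible $X$, the substitution $b=Xz$ shows, as in the proof of Theorem \ref{affunique}, that
\[
\Phi^R(K;X)\longrightarrow|\det X|\,\Phi(X^{-1}K),\qquad R\to\infty,
\]
uniformly for $K\subseteq\varrho B^d$ and $X$ in the support of $\nu$. Choose $\nu\ge0$ with integral one and with support close to $\Or(d)$, and then choose $R$ large. The left hand side of \eqref{affconstruct} is then within $\eps$ of $\Phi(K)$.
\end{proof}

\begin{ex}
The proof shows that (i) implies the John equations of order $j+1$ for $|\det X|\,\Phi(X^{-1}K)$. As in Example \ref{powers}, a power $V_d^\alpha$ with $\alpha>0$ can therefore satisfy (ii) only if $\alpha\in\{1,\dots,j+1\}$. These are the powers covered by the affine Blaschke--Petkantschin formula.
\end{ex}

\appendix
\section*{Appendix}

Here we prove Propositions \ref{abel}, \ref{mean}, \ref{exist} and \ref{obstruct}.

\begin{proof}[Proof of Proposition \ref{abel}]
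We claim that
\begin{equation}\label{riesz}
\pi^{-jq}\int_{\R^{j\times2q}}(\Omega^q\beta)(S+ZZ^\top)\,\di Z=\beta(S),\qquad S\in\Sym_j .
\end{equation}
By mollification, we may assume that $\beta\in C_c^\infty$. Fourier inversion of $e^{\tr S}\beta(S)$ writes $\beta$ as an integral of the functions $e^{-\tr(\Xi S)}$, $\Xi\in I+i\Sym_j$, against a rapidly decreasing weight. For each of these functions, \eqref{riesz} is the Gaussian integral
\[
\int_{\R^{j\times2q}}e^{-\tr(\Xi ZZ^\top)}\,\di Z=\pi^{jq}(\det\Xi)^{-q}.
\]
Since $|e^{-\tr(\Xi ZZ^\top)}|=e^{-|Z|^2}$, Fubini's theorem applies and gives \eqref{riesz}.

For both parities of $p$, equation \eqref{riesz} says that $\int_{\R^{j\times p}}\omega_\beta(Y,Z)\,\di Z=\beta(YY^\top)$. Fix $U\in\St$, complete it to an orthogonal matrix $\vartheta$, and substitute $X\vartheta=(Y,Z)$. As $\omega_\beta$ is right invariant,
\[
\int f(XU)\,\omega_\beta(X)\,\di X=\int\!\!\int f(Y)\,\omega_\beta(Y,Z)\,\di Z\,\di Y=\int f(Y)\,\beta(YY^\top)\,\di Y .
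\]
Integration over $U$ proves the formula. If $f$ is right invariant, it is a function of $YY^\top$. The last assertion then follows from \eqref{polar}, since $\beta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
We first show that the continuous solutions of the John equations of order $j+1$ lie in the closed span, for locally uniform convergence, of the functions
\begin{equation}\label{planewave}
X\longmapsto\phi(XU_0),\qquad U_0\in\St,\quad \phi\text{ a polynomial on }\R^{d\times j}.
\end{equation}
Convolution shows that the smooth solutions are dense. By Malgrange's approximation theorem \cite[Section 7.6]{hormander}, every smooth solution of a linear system with constant coefficients on a Euclidean space is a locally uniform limit of linear combinations of exponential polynomial solutions. These are entire functions. Since the minors are homogeneous operators, the homogeneous terms of their Taylor series are again solutions. So it suffices to consider homogeneous polynomial solutions, of degree $m$ say.

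Equip the homogeneous polynomials of degree $m$ with the inner product $(P,P')=P(\partial)P'$. The solutions form the orthogonal complement of $\mathcal I_m$, the part of degree $m$ of the ideal generated by the minors of order $j+1$. This ideal consists of all polynomials that vanish on the matrices of rank at most $j$, by the second fundamental theorem of invariant theory, see \cite{bv}. On the other hand, $(P,\langle\Xi,\cdot\rangle^m)=m!\,P(\Xi)$. Thus the solutions of degree $m$ are spanned by the powers $\langle\Xi,X\rangle^m$ with $\operatorname{rank}\Xi\le j$. Writing $\Xi=\Xi'U_0^\top$ shows that these are of the form \eqref{planewave}.

Next we define $\beta$. Extend $\nu$ by zero to $\R^{d\times d}$. The marginal $\int_{\R^{d\times p}}\nu(Z,Z')\,\di Z'$ is a left $\Or(d)$-invariant $C^{jq}$ function of $Z\in\R^{d\times j}$, supported in a compact set of matrices of rank $j$. It therefore equals $\nu_0(Z^\top Z)$, where $\nu_0$ is a $C^{jq}$ function with compact support in the positive definite cone. Put
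\[
\beta(S)=\frac{\gamma_d}{\gamma_j}(\det S)^{p/2}\,\nu_0(S).
\]

Both sides of \eqref{meanform} are integrals of $v$ against compactly supported finite measures that are invariant under right multiplication by $\Or(d)$. By the first step, it is enough to verify \eqref{meanform} for the right averages of the functions \eqref{planewave}. These are $v(X)=\int_\St\phi(XU)\,\di U$, and we may take $\phi$ to be right $\Or(j)$-invariant. By the right invariance of $\nu$ and \eqref{polar}, the left hand side of \eqref{meanform} is
\[
\int_{\R^{d\times j}}\phi(Z)\,\nu_0(Z^\top Z)\,\di Z=\gamma_d\int_\St\int_{S>0}\phi(WS^{1/2})\,\nu_0(S)(\det S)^{\frac{p-1}2}\,\di S\,\di W .
\]
By Proposition \ref{abel} with $f(Y)=\phi(WY)$, and by \eqref{polar} applied to $Y^\top$, the right hand side is
\[
\int_\St\int_{\R^{j\times j}}\phi(WY)\,\beta(YY^\top)\,\di Y\,\di W=\gamma_j\int_\St\int_{S>0}\phi(WS^{1/2})\,\beta(S)(\det S)^{-\frac12}\,\di S\,\di W .
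\]
The two expressions agree.
\end{proof}

For the remaining proofs we describe a smooth body $K\in\K_o^d$ by its gauge function $h=\|\cdot\|_K$. The gauge function of $K\cap L$ is the restriction of $h$ to $L$. For $u\in S^{d-1}$, define $w\in u^\perp$ and the symmetric form $H$ on $u^\perp$ by
\[
\nabla h(u)=h(u)(u+w),\qquad H=D^2h(u)|_{u^\perp},
\]
and write $\langle w\rangle=(1+|w|^2)^{1/2}$. The boundary point in the direction $u$, its normal and the area element are
\begin{equation}\label{gauge}
x=\frac uh,\qquad n=\frac{u+w}{\langle w\rangle},\qquad\Ha^{d-1}(\di x)=\sigma_d\,h^{1-d}\langle w\rangle\,\di u .
\end{equation}
We parametrize $n^\perp$ by $\xi\mapsto\xi-\langle w,\xi\rangle u$, $\xi\in u^\perp$. Since $D^2h(u)u=0$ and $D^2h$ is homogeneous of degree $-1$, the first and second fundamental forms become
\begin{equation}\label{forms}
G=I+ww^\top\qquad\text{and}\qquad H/\langle w\rangle .
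\end{equation}

\begin{proof}[Proof of Proposition \ref{exist}]
Put $m=d-1-k$, so that $m\le j-2$. Let $K$ be smooth and positively curved, and let $F$ range over the $m$-dimensional subspaces of $u^\perp$. The probability measure on these subspaces that is invariant under the isometries of $G$ has the density $(\det G)^{m/2}\det(G|_F)^{-(d-1)/2}$, see \cite[Chapter 2]{chikuse}. The mean of $\det(H|_F)/\det(G|_F)$ under this measure is $\binom{d-1}m^{-1}e_m(G^{-1}H)$. As $\det G=\langle w\rangle^2$ and $\det(G|_F)=\langle P_Fw\rangle^2$, we get
\[
e_m(G^{-1}H)=c\,\langle w\rangle^m\int\frac{\det(H|_F)}{\langle P_Fw\rangle^{d+1}}\,\di F .
\]
Together with \eqref{psi}, \eqref{gauge} and \eqref{forms}, this gives
\begin{equation}\label{flag}
\Psi_k^f(K)=c\int_{S^{d-1}}\int a(u,h,w)\,\frac{\det(H|_F)}{\langle P_Fw\rangle^{d+1}}\,\di F\,\di u,
\end{equation}
where
\[
a(u,h,w)=h^{1-d}\langle w\rangle\, f\Big(\frac uh,\frac{u+w}{\langle w\rangle}\Big).
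\]
The fraction in \eqref{flag} is determined by the section of $K$ with the span of $u$ and $F$. The factor $a$ involves the whole vector $w$, and we decompose it into plane waves. That such decompositions exist is classical, cf.\ \cite{hertle}. We need one that is continuous in the parameters.

We have $|\partial_w^\alpha a|\le C_\alpha\langle w\rangle^{1-|\alpha|}$, locally uniformly in $(u,h)$. Using a smooth radial dyadic partition of unity in $w$, write $a=\sum_{l\ge0}a_l$, where $a_l$ is supported in $|w|\le2^{l+1}$ and, for $l\ge1$, in $|w|\ge2^{l-1}$. The Fourier transforms with respect to $w\in u^\perp$ satisfy
\[
|\hat a_l(\xi)|\le C\,2^{ld}(1+2^l|\xi|)^{-d-2}.
\]
For a unit vector $\theta\in u^\perp$ and $t\in\R$, define
\begin{align*}
\tilde a(u,h,\theta,t)={}&a(u,h,0)+(d-1)\,t\,\langle\nabla_wa(u,h,0),\theta\rangle\\
&+\frac{\sigma_{d-1}}{(2\pi)^{d-1}}\sum_{l\ge0}\operatorname{Re}\int_0^\infty\hat a_l(\lambda\theta)\big(e^{i\lambda t}-1-i\lambda t\big)\lambda^{d-2}\,\di\lambda .
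\end{align*}
The $l$th term is bounded by $Ct^22^{-l}$, so $\tilde a$ is continuous. Put $t=\langle w,\theta\rangle$ and integrate over $\theta$. By Fourier inversion, the $l$th term gives $a_l$ minus its first order Taylor polynomial at $w=0$. Hence
\begin{equation}\label{waves}
a(u,h,w)=\int_{S^{d-1}\cap u^\perp}\tilde a(u,h,\theta,\langle w,\theta\rangle)\,\di\theta .
\end{equation}

Since $m+2\le j$, the Blaschke--Petkantschin formula \cite[Theorem 7.2.2]{sw} in $u^\perp$, with the fixed subspace $F$, shows that for continuous $g$,
\[
\int_{S^{d-1}\cap u^\perp}g(\theta)\,\di\theta=c\int_{\{L\in\Li_j^d\,\mid\, u\in L,\ F\subseteq L\}}\int_{S^{d-1}\cap L\cap u^\perp}g(\theta)\,|P_{F^\perp}\theta|^{d-j}\,\di\theta\,\di L .
\]
We insert this and \eqref{waves} in \eqref{flag}. The triple $(u,F,L)$ carries the invariant measure of a flag manifold, so we may take the integral over $L$ outermost. We obtain $\Psi_k^f(K)=\Ro\varphi(K)$ with
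\begin{equation}\label{explicit}
\varphi(L,M)=c\int_{S^{d-1}\cap L}\int_{F\subseteq L\cap u^\perp}\int_{S^{d-1}\cap L\cap u^\perp}\tilde a(u,h,\theta,\langle w,\theta\rangle)\,\frac{\det(H|_F)\,|P_{F^\perp}\theta|^{d-j}}{\langle P_Fw\rangle^{d+1}}\,\di\theta\,\di F\,\di u .
\end{equation}
Since $u$, $F$ and $\theta$ lie in $L$, all quantities here are computed from the gauge function of $M$ in $L$.

It remains to remove the smoothness assumption. The gauge function of $M$ is the support function of its polar body $M^\circ$ in $L$. For smooth $M$, the normal cycle of $M^\circ$ is the graph $\{(\nabla h(u),u)\}$, with the gradient taken in $L$. The integrand of the outer integral in \eqref{explicit} is a linear combination of minors of the differential of $\nabla h$, with coefficients continuous in $(L,u,\nabla h(u))$. So $\varphi(L,M)$ is the integral over this normal cycle of a continuous $(j-1)$-form, which is defined on $\{(y,u)\mid\langle y,u\rangle>0\}$ and depends continuously on $L$. This description makes sense for every $M$. Normal cycles of convex bodies are weakly continuous in the Hausdorff metric and have locally bounded mass, see \cite{rz}. Thus $\varphi$ is continuous, and $\Psi_k^f=\Ro\varphi$ extends to $\K_o^d$ by approximation.
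\end{proof}

\begin{proof}[Proof of Proposition \ref{obstruct}]
Let $K\in\K_o^d$ be smooth and positively curved, and let $\eta_0,\dots,\eta_j\in C^\infty(S^{d-1})$. For a small matrix $T\in\R^{(j+1)\times d}$ with rows $T_0,\dots,T_j$, let $K_T$ be the body whose gauge function on the sphere is
\[
h_T(u)=h(u)+\sum_{i=0}^j\eta_i(u)\langle T_i,u\rangle .
\]
The section $K_T\cap L$ depends only on $TP_L$. By Section \ref{johnsec}(a) and the hypothesis, the smooth function $T\mapsto\Psi_k^f(K_T)$ satisfies the John equations of order $j+1$.

By \eqref{variation} and \eqref{gauge}, a change of the gauge function at the rate $\eta$ changes $\Psi_k^f$ at the rate $\int\eta\,\tilde\Theta(u,h,w,H)\,\di u$, where $\tilde\Theta=-\sigma_dh^{-1-d}\Theta_k^f$. By \eqref{forms}, $\tilde\Theta$ is a linear combination of minors of $H$, and its degree in $H$ is the degree of $\Theta_k^f$ in $\II$. Let $\tilde\Theta_T(u)$ be its value for the body $K_T$.

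Fix $u_0\in S^{d-1}$, put $\xi_0=u_0$, and take $\xi_1,\dots,\xi_j\in u_0^\perp$. The operator $\det(\langle\xi_b,\partial/\partial T_a\rangle)_{a,b=0}^j$ is a linear combination of minors of order $j+1$. Carrying out the derivative in $T_0$ first, we obtain
\[
\int_{S^{d-1}}\eta_0(u)\sum_\pi\sgn(\pi)\,\langle\xi_{\pi(0)},u\rangle\Big(\prod_{a=1}^j\langle\xi_{\pi(a)},\partial/\partial T_a\rangle\Big)\tilde\Theta_T(u)\Big|_{T=0}\,\di u=0,
\]
where $\pi$ runs through the permutations of $\{0,\dots,j\}$. The sum does not depend on $\eta_0$, which is arbitrary, so the sum vanishes for each $u$. At $u=u_0$, only the permutations with $\pi(0)=0$ contribute.

Now choose $\eta_a(u)=\langle\xi_a',u\rangle$ with $\xi_a'\in u_0^\perp$, for $a=1,\dots,j$. The perturbation $\langle\xi_a',u\rangle\langle\xi_b,u\rangle$ leaves $h$ and $w$ unchanged at $u_0$, and it changes $H$ by $\xi_a'\xi_b^\top+\xi_b\xi_a'^\top$. With $\partial_H$ the gradient on symmetric matrices, we conclude that
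\begin{equation}\label{symminor}
\det\big(\langle\xi_a',\partial_H\xi_b\rangle\big)_{a,b=1}^j\ \tilde\Theta(u_0,h,w,H)=0 .
\end{equation}
Given $(x,n)$ with $\langle x,n\rangle>0$, a large ball with outer normal $n$ at $x$ belongs to $\K_o^d$. So do the nearby ellipsoids with the same normal at $x$, and they realize an open set of forms $H$. Hence \eqref{symminor} is an identity of polynomials in $H$. Thus all minors of order $j$ of $\partial_H$ annihilate $\tilde\Theta$.

Suppose that $\tilde\Theta$ has degree $m\ge j$ in $H$, and let $P\ne0$ be its homogeneous part of degree $m$. It is a linear combination of minors of order $m$. By Laplace expansion, it lies in the ideal generated by the minors of order $j$, and so $P(\partial_H)\tilde\Theta=0$. But $P(\partial_H)\tilde\Theta=P(\partial_H)P>0$, since in orthonormal coordinates this is a weighted sum of the squares of the coefficients of $P$. This contradiction proves the proposition.
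\end{proof}

\end{document}
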